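# Specific heat amplitude ratio at $m$-axial Lifshitz points to second order in $\epsilon_L$

Claude

*Autonomous unpublished manuscript*

**Abstract.** *We derive the universal specific heat amplitude ratio at an $m$-axial Lifshitz point through order $\epsilon_L^2$, for an order parameter with any number $N$ of components. No Feynman integral is approximated. The first-order coefficient depends on $m$, contrary to the published result, and the first-order estimate for MnP changes from $0.74$ to $0.64$. The measured value is $0.65\pm0.05$. The second-order coefficient is expressed through convergent integrals, which we evaluate in closed form for the isotropic Lifshitz point. We also obtain the large-$N$ ratio without expanding in $\epsilon_L$.*

## I. Introduction

Near a continuous transition the singular specific heat behaves as $A_\pm|t|^{-\alpha}$ on the two sides of the critical temperature. The ratio $A_+/A_-$ is universal, so it tests a theory independently of the exponents. At an $m$-axial Lifshitz point [1], competing interactions remove the square-gradient term along $m$ of the $d$ directions. Universal quantities then depend on $(N,d,m)$ and can be expanded in $\epsilon\equiv\epsilon_L=4+m/2-d$.

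The exponents have been studied at two loops in two ways. Diehl and Shpot [2,3] reduced the exact graphs to single integrals. Leite [4] simplified the integrands by an "orthogonal approximation", to which Diehl and Shpot objected [5]. Exponents are also known in the $1/N$ expansion [6] and for the isotropic case $m=d$ [1,7,8].

Less is known about $A_+/A_-$. It was measured at the uniaxial Lifshitz point of MnP [9] and studied in mean-field theory [10]. The closest work to ours is that of Leite [11], who included fluctuations for $N=1$ and found

$$\frac{A_+}{A_-}=\frac{2^{\alpha_L}}{4}\,(1+\epsilon).\tag{1}$$

This formula rests on the approximate exponents of Ref. [4]. Later work treated the susceptibility ratio at one loop [12]. We know of no calculation of $A_+/A_-$ at a Lifshitz point beyond Eq. (1). At the ordinary critical point, $m=0$, the $\epsilon^2$ term has long been available [13].

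In this paper we correct Eq. (1), extend it to all $N$, and carry it one order further. The result is Eq. (22). The new order needs the free energy at two loops and one combination of renormalization group functions at three loops. We then examine the case $m=0$, the limit $N\to\infty$, and the isotropic Lifshitz point.

## II. Specific heat amplitude ratio

### A. Renormalization group form of the ratio

The bare Lagrangian is

$$L=\tfrac12(\nabla_{d-m}\phi_0)^2+\tfrac{\sigma_0}{2}(\nabla_m^2\phi_0)^2+\tfrac{\delta_0}{2}(\nabla_m\phi_0)^2+\tfrac{t_0}{2}\phi_0^2+\tfrac{\lambda_0}{4!}(\phi_0^2)^2 .\tag{2}$$

We use dimensional regularization and minimal subtraction, and set $\delta_0=0$. No $\delta_0$ counterterm arises, because counterterms are polynomial in $t_0$ and $\delta_0$ has the dimension of $t_0^{1/2}$.

Write $p=(q,k)$, with $q$ in $D=d-m$ dimensions and $k$ in $m$ dimensions. Let $|p|=(q^2+k^4)^{1/2}$ and $G(p)=|p|^{-2}$. We normalize loop integrals by

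$$\int_p\equiv\frac1\Omega\int\frac{d^Dq\,d^mk}{(2\pi)^d},\qquad \Omega=\frac{(4\pi)^{-d/2}\,\Gamma(m/4)}{\Gamma(m/2)\,\Gamma(2-\epsilon/2)},$$

so that

$$\int_pG^2(p)X(p)=\int_0^\infty dr\,r^{-1-\epsilon}\langle X\rangle_{|p|=r}.\tag{3}$$

The average runs over the directions of $q$ and $k$, and over $\omega=k^4/|p|^2$ with weight proportional to $\omega^{m/4-1}(1-\omega)^{D/2-1}$. Unless stated otherwise it is taken at unit radius. The symbol $\langle\cdots\rangle_l$ means that the averaged momentum is $l$.

The renormalized parameters are defined by

$$\phi_0=Z_\phi^{1/2}\phi,\quad \sigma_0=Z_\sigma\sigma,\quad t_0=\mu^2t\,\frac{Z_2}{Z_\phi},\quad \lambda_0=\lambda\frac{Z_4}{Z_\phi^2},\quad 6g=\lambda\,\Omega\,\sigma^{-m/4}\mu^{-\epsilon}.$$

We write the zero-field free energy density as

$$f=-\tfrac14\,\Omega\,\sigma^{-m/4}\mu^{4-\epsilon}\,t^2\,[F(t,g)+Z_0(g)],\tag{4}$$

where $Z_0$ is the additive counterterm. Equation (4) shows that $gZ_4Z_2^{-2}(F+Z_0)=-2\lambda_0f/(3t_0^2)$ does not depend on $\mu$. Hence

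$$\Big(\mu\frac{d}{d\mu}+\frac{\beta}{g}-h\Big)F=Nb,\qquad h=\gamma_4-2\gamma_2 .\tag{5}$$

Here $\gamma_i=g\,\partial_g\operatorname{Res}Z_i$ and $Nb=\partial_g(g\operatorname{Res}Z_0)$, where Res is the coefficient of $1/\epsilon$.

At the fixed point $\mu\,dt/d\mu=-t/\nu_{L2}$. Thus $F+Nb/h\propto|t|^{-\alpha_L}$ on each side, with $\alpha_L=\nu_{L2}h$. Two derivatives of $f$ multiply both singular amplitudes by the same factor. With $F_+=F(t=1)$ and $F_-=F(t=-\frac12)$ we obtain

$$\frac{A_+}{A_-}=2^{\alpha_L}\,\frac{Nb+hF_+}{Nb+hF_-}\bigg|_{g=g^*}.\tag{6}$$

This is the Lifshitz counterpart of a standard representation [14]. Since $F_-\simeq1/g$, second order in $\epsilon$ requires $F_\pm$ and $\beta$ at two loops, and $h$ and $b$ at three.

### B. The integrals

Let $\Pi(p)=\int_lG(l)G(l+p)$ be the massless bubble, which is homogeneous of degree $-\epsilon$. Introduce a Feynman parameter and integrate over the $D$ perpendicular components. On $|p|=1$ this gives

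$$\begin{aligned}\Pi(p)={}&\frac{\Gamma(2-\frac\epsilon2)\Gamma(1+\frac\epsilon2)\Gamma^2(1-\frac\epsilon2)}{\epsilon\,\Gamma(2-\epsilon)}+\frac{\Gamma(2-\frac\epsilon2)\Gamma(\frac m2)\Gamma(s)}{\pi^{m/2}\,\Gamma(\frac m4)}\int_0^1\!dx\int\! d^my\\&\times\Big\{\big[x(1-x)q^2+xy^4+(1-x)|y+k|^4\big]^{-s}-\big[x(1-x)+y^4\big]^{-s}\Big\},\end{aligned}\tag{7}$$

with $s=(m+2\epsilon)/4$. The first term is the value at $k=0$. The remaining integral converges and is analytic near $\epsilon=0$. Define

$$\ell(p)=\lim_{\epsilon\to0}\Big[\Pi(p)-\frac1\epsilon\Big],\qquad a\equiv\langle\Pi\rangle-\frac1\epsilon=J+J_1\epsilon+O(\epsilon^2).\tag{8}$$

Besides $J_1$, five new constants appear. All five are evaluated at $\epsilon=0$:

$$\begin{aligned}S&=\langle\ell^2\rangle,\\ Q&=\int_pG^2(p)\,E(p)\,\ell(p),\qquad E(p)=|p|^2\langle G(p+l)\rangle_l-\theta(|p|-1),\\ R&=\int_{|p|<1}G^2(p)\,\langle\ell(p+l)-\ell(l)\rangle_l,\\ K&=\Big\langle\int_p\int_{p'}G(p)G(p')G(p-p')G(p-l)G(p'-l)\Big\rangle_l,\\ \Lambda&=\int_p\int_l\bar G(p)\bar G(l)\,[3G(p+l)+\bar G(p+l)],\qquad \bar G(p)=\frac1{|p|^2+1}-G(p).\end{aligned}\tag{9}$$

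They converge by power counting with weight $1$ for $q$ and $\frac12$ for $k$ [15]. In $Q$, the function $E$ decays as a power at large $|p|$. In $R$, the difference vanishes as a power at small $|p|$. The graph $K$ has no ultraviolet or infrared divergent subgraph. In $\Lambda$, one has $\bar G=O(|p|^{-4})$ at large $|p|$.

For $m\le3$ these are ordinary integrals even when $D$ is not an integer, since the Gram-determinant weight of up to three perpendicular vectors is integrable for $D>2$. For larger $m$ the perpendicular angular integrals are continued in $D$ as usual.

### C. Renormalization group functions at three loops

For an $L$-loop graph $X$, let $[X]$ be its pole part after subdivergences are subtracted, and let $r_X$ be the coefficient of $1/\epsilon$ in $[X]$. Each of $\gamma_4$, $\gamma_2$ and $gNb$ has the form

$$\sum_X(-1)^{L+1}L\,w_X\,r_X\,g^L ,\tag{10}$$

with weights $w_4$, $w_2$ and $w_0$, respectively. Tadpoles do not contribute, and graphs that factorize have no simple pole.

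The quantity $[X]$ does not depend on the infrared regulator [16]. We therefore set external momenta to zero and restrict the lines carrying $G^2$ to $|p|>1$. With $V(l)=\int_pG(l+p)G(p)\Pi(p)$, the graphs are

$$B=\int G^2,\quad W=\int G^2\Pi,\quad Y_1=\int G^2\Pi^2,\quad Y_2=\int G^2V,\quad Y_3=\int_p\int_lG^2(p)G^2(l)\Pi(p+l),$$

together with the tetrahedron $Y_4$ and the bubble $Y_5$ with a two-loop self-energy insertion.

Each weight is $6^L$ times the symmetry number and $O(N)$ factor of ordinary $\phi^4$ theory [17]. Put $u=3N^2+22N+56$ and $v=N^2+20N+60$. The last column below is $\tilde w=w_4-2w_2-(4-N)w_0/N$.

| Graph | $w_4$ | $w_2$ | $w_0$ | $\tilde w$ |
|---|---|---|---|---|
| $B$ | $N+8$ | $N+2$ | $N$ | $0$ |
| $W$ | $4(5N+22)$ | $6(N+2)$ | $0$ | $8(N+8)$ |
| $Y_1$ | $4u+4v$ | $2(N+2)(N+8)$ | $0$ | $4(3N^2+32N+100)$ |
| $Y_2$ | $16v$ | $8(N+2)(N+8)$ | $0$ | $32(5N+22)$ |
| $Y_3$ | $2u$ | $6(N+2)^2$ | $6N(N+2)$ | $16(1-N)$ |
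| $Y_4$ | $8(5N+22)$ | $0$ | $0$ | $8(5N+22)$ |
| $Y_5$ | $4(N+2)(N+8)$ | $4(N+2)^2$ | $4N(N+2)$ | $0$ |

The row $Y_1$ combines two four-point graphs with the same integral and the same subtractions. Only $\tilde w$ will enter the ratio at three loops, so $Y_5$ need not be computed.

Equation (3) gives $B=1/\epsilon$ and $W=(1/\epsilon+a)/(2\epsilon)$. Subtracting the bubble from $W$ leaves

$$[W]=-\frac1{2\epsilon^2}+\frac J{2\epsilon}.\tag{11}$$

Comparison with Eqs. (47) and (48) of Ref. [3] identifies $J$ with the integral $J_u(m)$ of Shpot and Diehl. In our normalization their two-loop results read

$$\begin{aligned}Z_2&=1+\frac{(N+2)g}{\epsilon}+(N+2)\Big[\frac{N+5}{\epsilon^2}-\frac{3J}\epsilon\Big]g^2,\\ Z_4&=1+\frac{(N+8)g}{\epsilon}+\Big[\frac{(N+8)^2}{\epsilon^2}-\frac{2(5N+22)J}{\epsilon}\Big]g^2,\\ \beta/g&=-\epsilon+(N+8)g-\beta_2g^2,\qquad \beta_2=4(5N+22)J+(N+2)j .\end{aligned}\tag{12}$$

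Here $j=\frac12\{j_\sigma(m)/[8(m+2)]-j_\phi(m)\}$, and the integrals $j_\sigma$, $j_\phi$ are tabulated in Ref. [3].

We now compute the three-loop poles. Subtracting the bubbles in $Y_1$ replaces $\Pi$ by $\Pi-1/\epsilon$. Equation (3) then gives

$$[Y_1]=\frac1{3\epsilon^3}-\frac J{3\epsilon^2}+\frac{S-J_1}{3\epsilon}.\tag{13}$$

Next, $Y_2=\langle V\rangle/(3\epsilon)$. The definition of $E$ implies $\langle\Pi\rangle=1/\epsilon+\int_pG^2E$, that is, $\int_pG^2E=a$. Therefore

$$\langle V\rangle=W+\int_pG^2E\,\Pi=\frac1{2\epsilon^2}+\frac{3a}{2\epsilon}+Q+O(\epsilon).$$

The bubble subgraph and the two-loop subgraph require the subtraction of $W/\epsilon+[W]/\epsilon$. This leaves

$$[Y_2]=\frac1{6\epsilon^3}-\frac J{2\epsilon^2}+\frac Q{3\epsilon}.\tag{14}$$

In $Y_3$ we take twice the region $|l|>|p|>1$ and write $\Pi(p+l)=\Pi(l)+\{\Pi(p+l)-\Pi(l)\}$. The first term contributes $(1/\epsilon+a)/(3\epsilon^2)$. The second has only an overall divergence, $2R/(3\epsilon)$. The subtractions are $1/\epsilon^3$ for the bubble and $2[W]/\epsilon$ for the two subgraphs of type $W$. The tetrahedron needs no subtraction. Thus

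$$[Y_3]=\frac1{3\epsilon^3}-\frac{2J}{3\epsilon^2}+\frac{J_1+2R}{3\epsilon},\qquad [Y_4]=\frac K{3\epsilon}.\tag{15}$$

Inserting these residues in Eq. (10), we find $b=1+O(g^2)$ and

$$\begin{aligned}&h/g-(4-N)b=-8(N+8)Jg+4\Delta g^2+O(g^3),\\ &\Delta=(3N^2+32N+100)(S-J_1)+4(1-N)(J_1+2R)+(5N+22)(8Q+2K).\end{aligned}\tag{16}$$

### D. Free energy at two loops

Set $\mu=\sigma=1$. The factors $Z_\phi$ and $Z_\sigma$ drop out of the tree term and affect the other terms only at three loops. We may therefore use $t_0=Z_2t$ and $g_0=Z_4g$.

With $c=(\pi\epsilon/2)/\sin(\pi\epsilon/2)$, Eq. (3) gives the one-loop integrals

$$\mathcal T(w)=\int_p\frac1{|p|^2+w}=-\frac{c\,w^{1-\epsilon/2}}\epsilon,\qquad \mathcal L(w)=\frac12\int_p\ln(|p|^2+w)=-\frac{c\,w^{2-\epsilon/2}}{\epsilon(4-\epsilon)}.$$

Above $T_L$,

$$f/\Omega=N\mathcal L(t_0)+\tfrac14N(N+2)\,g_0\,\mathcal T^2(t_0).\tag{17}$$

Below $T_L$ we expand about the classical minimum. The longitudinal mode has squared mass $w=-2t_0$, and the $N-1$ transverse modes are massless. Their tadpoles vanish. Including the one-particle-reducible graph,

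$$f/\Omega=-\frac{w^2}{16g_0}+\mathcal L(w)-\frac{g_0}2\big[3\mathcal T^2(w)+3wH_3+(N-1)wH_1\big].\tag{18}$$

Here $H_n$ is the two-loop vacuum graph with three lines, $n$ of which are massive. All terms are infrared finite.

For $N>1$ one must also check that the uniform state is stable against a long-wavelength helix, since its mean-field stiffness along $k$ vanishes. The one-loop transverse self-energy is $-2gw\int_lG(l+p)/(|l|^2+w)$ plus a constant. After an integration by parts, its $k^2$ coefficient is

$$\delta_{\rm eff}=\frac{16gw}m\int_p\frac{k^6\,G^2(p)}{(|p|^2+w)^2}>0 .$$

The uniform state is therefore locally stable. Resumming this term would add to $f$ a contribution of order $\delta_{\rm eff}^{4-\epsilon}$, well beyond our accuracy.

At $w=1$, Eq. (3) gives

$$H_1=\int_p\frac{\Pi(p)}{|p|^2+1}=-\frac{\pi\,(1/\epsilon+a)}{2\sin\pi\epsilon}=-\frac{1+J\epsilon+(J_1+\zeta_2)\epsilon^2}{2\epsilon^2}+O(\epsilon),$$

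where $\zeta_n=\zeta(n)$. In $H_3$ we write each massive propagator as $G+\bar G$. The term without $\bar G$ is scaleless, and the terms with one $\bar G$ sum to $3H_1$. Hence $H_3=3H_1+\Lambda+O(\epsilon)$.

We insert Eq. (12) in Eqs. (17) and (18). The poles in both phases equal $Z_0=N/\epsilon+N(N+2)g/\epsilon^2$, as they must. Up to terms of second order in $g$ and $\epsilon$, the finite parts are

$$\begin{aligned}&F_+=Ne,\qquad F_-=\frac1g+4e+g\Phi,\\ &e=\frac14+\frac{1+4\zeta_2}{16}\,\epsilon,\qquad\Phi=24\Lambda-2(N+8)(\zeta_2+2J_1).\end{aligned}\tag{19}$$

### E. The ratio

The numerator in Eq. (6) is $N(b+he)$. The denominator is $4(b+he)+[h/g-(4-N)b]+hg\Phi$. Using Eq. (16) and $b+he=1+(4-N)g/4+\cdots$, we get

$$\frac{2^{\alpha_L}N}4\,\frac{A_-}{A_+}=1-2(N+8)Jg+\Big[\Delta+\frac{4-N}4\big\{\Phi+2(N+8)J\big\}\Big]g^2+\cdots.\tag{20}$$

The fixed point satisfies $(N+8)g^*=\epsilon+\beta_2\epsilon^2/(N+8)^2+\cdots$. The terms in the square bracket that contain $J_1$ add up to $-2(N+8)^2J_1$. Thus the right side of Eq. (20) equals

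$$1-2J\epsilon+\Big[\frac U{(N+8)^2}-2J_1\Big]\epsilon^2+O(\epsilon^3),\tag{21}$$

with $U$ given below. Inverting, we reach the main result:

$$\boxed{\;\frac{A_+}{A_-}=2^{\alpha_L}\frac N4\Big[1+2J\epsilon+c_2\epsilon^2+O(\epsilon^3)\Big],\qquad c_2=4J^2+2J_1-\frac U{(N+8)^2}\;}\tag{22}$$

$$\begin{aligned}U={}&(3N^2+32N+100)S+8(1-N)R+2(5N+22)(4Q+K-4J^2)\\&-2(N+2)Jj+(4-N)\Big[6\Lambda+\tfrac12(N+8)(J-\zeta_2)\Big].\end{aligned}\tag{23}$$

The dependence on $N$ is explicit, and the constants depend only on $m$. For $N=1$ the integral $R$ drops out.

## III. Special cases

### A. Ordinary critical point

For $m=0$, Eq. (7) gives $J=J_1=\frac12$ and $S=\frac14$. In four dimensions $\langle G(p+l)\rangle_l=\min(1,|p|^{-2})$, and $\langle\ell(p+l)-\ell(l)\rangle_l=-|p|^2/4$ for $|p|<1$. Hence $Q=\frac12$ and $R=-\frac18$.

The standard values of the other graphs [17] give $j=-1$, $K=\frac32\zeta_3$ and $\Lambda=\frac34(\kappa+\zeta_2)$, where

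$$\kappa=\tfrac2{\sqrt3}\,\mathrm{Cl}_2(\pi/3)=1.17195\ldots$$

and $\mathrm{Cl}_2$ is Clausen's function. Equation (22) becomes

$$c_2=\frac{3N^2+26N+100+(4-N)[(N-1)\zeta_2-9\kappa]-6(5N+22)\zeta_3}{2(N+8)^2}.\tag{24}$$

This is the known result [13]. For $N=1$ it equals $\frac{43}{54}-\frac\kappa6-\zeta_3\simeq-0.601$.

### B. Large $N$

This limit can be solved without expanding in $\epsilon$, as Abe and Hikami did for $m=0$ [18]. It checks the $m$ dependence of Eq. (22) by a different method. Let $0<\epsilon<2$ and $x=t_0/(2g_0)$. The exponent is $\alpha_L=-\epsilon/(2-\epsilon)$, and we assume that it is not an integer.

Above $T_L$, the singular part of $f/\Omega$ is the extremum over $w$ of $N\mathcal L(w)+wx$. The omitted $w^2$ term is a correction to scaling. This gives

$$\frac{f_+}\Omega=\frac{2-\epsilon}{4-\epsilon}\,x\Big(\frac{2\epsilon x}{Nc}\Big)^{1-\alpha_L}.$$

Below $T_L$ the saddle point has $w=0$ and squared magnetization $M^2=2\Omega|x|$. The term of order $N$ is then regular. The leading singularity comes from fluctuations of the auxiliary field conjugate to $\phi^2$, whose kernel is $\frac N2\Omega\,\Pi+M^2G$. Equation (3) yields

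$$\frac{f_-}\Omega=\frac12\int_p\ln\Big[1+\frac{4|x|G}{N\Pi}\Big]=-\frac{\pi}{2(4-\epsilon)\sin\pi\alpha_L}\Big\langle\Big(\frac{4|x|}{N\Pi}\Big)^{2-\alpha_L}\Big\rangle .$$

To leading order in $1/N$, therefore,

$$\frac{A_+}{A_-}=2^{\alpha_L}\frac N4\;\frac{\sin\pi\alpha_L}{\pi\alpha_L}\;\frac{c^{\,\alpha_L-1}}{\big\langle(\epsilon\Pi)^{\alpha_L-2}\big\rangle}.\tag{25}$$

Expanding in $\epsilon$, we find

$$\frac{2^{\alpha_L}N}4\,\frac{A_-}{A_+}=1-2J\epsilon+\Big[3S-2J_1-\frac{J-\zeta_2}2\Big]\epsilon^2+\cdots.$$

This agrees with the limit $N\to\infty$ of Eq. (21) for every $m$.

### C. Isotropic Lifshitz point

The derivation of Sec. II also holds for $m=d$, with $|p|=k^2$ and $\epsilon=(8-d)/2$. We set $\sigma=1$ and let $Z_\phi$ normalize the quartic gradient term. The known exponent $\eta_{L4}=-\frac35(N+2)\epsilon^2/(N+8)^2$ [1,7] then gives $j=\frac35$.

The bubble is

$$\Pi\big|_{|p|=1}=\frac{\Gamma(4-\epsilon)\Gamma^2(2-\epsilon)\Gamma(\epsilon)}{\Gamma(4-2\epsilon)}=\frac1\epsilon-\frac16+\frac{19}{18}\epsilon+\cdots,$$

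so $J=-\frac16$, $J_1=\frac{19}{18}$ and $S=\frac1{36}$.

In eight dimensions, for $r=|p|<1$, one has $\langle|p+l|^{-z}\rangle_l={}_2F_1(z,z-3;4;r)$. Taking $z=2$, and using the symmetry between $p$ and $l$ for $r>1$, gives $E=r^2-r^3/2$ for $r<1$ and $E=-1/(2r)$ for $r>1$. Differentiating at $z=0$ gives

$$\langle\ell(p+l)-\ell(l)\rangle_l=-\tfrac34r+\tfrac3{20}r^2-\tfrac1{60}r^3 .$$

Since $\ell=J-\ln r$, we obtain $Q=\frac{13}{18}$ and $R=-\frac{49}{72}$.

The constant $K$ is the trace, per unit $\ln|p|$, of the cube of the operator $\psi\mapsto\int_lG(p-l)G(l)\psi(l)$. Its eigenfunctions are $|p|^{-1+ix}$ times spherical harmonics of degree $n-3$, with $n\ge3$. The one-loop formula for power-law propagators gives the eigenvalues

$$\frac6{[x^2+(n-1)^2/4]\,[x^2+(n+1)^2/4]},$$

with multiplicity $n^2(n^2-1)(n^2-4)/360$. Integrating their cubes with $dx/2\pi$, we find

$$K=\frac{36}5\sum_{n\ge3}\frac{(n^2-4)(21n^4-6n^2+1)}{n^3(n^2-1)^4}=\frac{18}5(6\zeta_3-7).\tag{26}$$

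The sum follows from partial fractions. Its summand is $9/n-4/n^3+\varphi(n-1)-\varphi(-n-1)$, where $\varphi(z)=-3z^{-4}+\frac72z^{-3}+\frac32z^{-2}-\frac92z^{-1}$.

For $\Lambda$ we split $1/(k^4+1)=\frac i2[(k^2+i)^{-1}-(k^2-i)^{-1}]$. Then

$$H_3=\tfrac14\Gamma^2(d/2)\,\mathrm{Im}\,[I_d(i,i,i)-3I_d(i,i,-i)].$$

Here $I_d(x,y,z)$ is the ordinary two-loop vacuum graph with squared masses $x,y,z$ and measure $d^dk/\pi^{d/2}$ per loop. It obeys the dimensional recurrence [19]

$$d(d-1)I_{d+2}=-(x^2+y^2+z^2-2xy-2yz-2zx)I_d-\Gamma^2\big(1-\tfrac d2\big)\sum_{\rm cyc}(y+z-x)\,y^{\frac d2-1}z^{\frac d2-1}.$$

In two dimensions,

$$I_2(x,x,y)=\int_0^1dv\,\frac{\ln x-\ln y-\ln[v(1-v)]}{x-yv(1-v)} .$$

This gives $\mathrm{Im}\,I_2(i,i,i)=-2\kappa$ and $\mathrm{Im}\,I_2(i,i,-i)=-2\pi^2/(5\sqrt5)$. The second value uses $\mathrm{Li}_2(1/\tau)-\mathrm{Li}_2(-\tau)=\pi^2/5$, with $\tau$ the golden ratio. Three steps of the recurrence from $d=2-2\epsilon$ yield

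$$H_3=\frac{27}{40}\kappa+\frac{3\sqrt5}8\pi^2-\frac{\Gamma^2(\epsilon)\Gamma^2(4-\epsilon)}{\prod_{n=1}^6(n-2\epsilon)}\Big[30-42\epsilon-42\epsilon^2+\frac{63}4\pi^2\epsilon^2\Big]+O(\epsilon).$$

Both poles coincide with those of $3H_1$, as required. The finite difference is

$$\Lambda=\frac{27}{10}+\frac{27}{40}\kappa+\Big(\frac{3\sqrt5}8-\frac{83}{80}\Big)\pi^2\simeq1.527 .\tag{27}$$

At the isotropic Lifshitz point the bracket in Eq. (22) is therefore $1-\epsilon/3+c_2\epsilon^2$, with

$$\begin{aligned}(N+8)^2c_2={}&\frac{37}{18}N^2+\frac{2422}9N+\frac{16034}{15}-\frac{216}5(5N+22)\zeta_3\\&+(4-N)\Big[\frac{10N+827-270\sqrt5}{120}\,\pi^2-\frac{81}{20}\kappa\Big].\end{aligned}\tag{28}$$

For $N=1$ this gives $c_2\simeq-0.230$.

## IV. Discussion

The ratio (22) depends only on $N$, $d$ and $m$, and at $m=0$ it reduces to that of the ordinary critical point. It is not obtained from the ordinary series by replacing $4-d$ with $\epsilon_L$, because its first-order coefficient is $2J_u(m)$. The values in Ref. [3] give

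| $m$ | 0 | 1 | 2 | 3 | 6 |
|---|---|---|---|---|---|
| $2J$ | $1$ | $0.77$ | $2\ln\frac43$ | $0.40$ | $\frac53-6\ln\frac43$ |

Equation (1) has the coefficient $1$ for every $m$. The exponents used to derive it have the expansion coefficients of the $m=0$ theory, which amounts to setting $J=\frac12$. Thus Eq. (1) is not the correct first-order expansion in any of these cases except $m=0$.

For MnP we take $N=1$, $m=1$ and $\epsilon=\frac32$. With the first-order prescription of Ref. [11], in which $\alpha_L=\epsilon/6$, Eq. (22) gives

$$A_+/A_-\simeq\tfrac14\,2^{1/4}\,(1+0.77\times1.5)\simeq0.64 .$$

Equation (1) gives $0.74$, and the measured value is $0.65\pm0.05$ [9]. The corrected estimate lies within the experimental error, but this agreement is not a precision test. The expansion parameter is large, and Eqs. (24) and (28) show that second-order coefficients are not small. In addition, the experimental fit gave $\alpha_L\simeq0.46$, about twice the theoretical estimates [11].

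For anisotropic points with $m>0$ we have not evaluated $J_1$ or the integrals (9) numerically. The second-order term is determined there by these convergent integrals, but the estimate for MnP uses only the first order.

In summary, we have obtained the specific heat amplitude ratio at Lifshitz points through order $\epsilon_L^2$ for all $N$. The result corrects the earlier first-order formula and is fully explicit at the isotropic point. It agrees with the known $m=0$ series and with an independent large-$N$ solution for every $m$.

## References

1. R. M. Hornreich, M. Luban and S. Shtrikman, Phys. Rev. Lett. **35**, 1678 (1975).
2. H. W. Diehl and M. Shpot, Phys. Rev. B **62**, 12338 (2000).
3. M. Shpot and H. W. Diehl, Nucl. Phys. B **612**, 340 (2001), cond-mat/0106105.
4. M. M. Leite, Phys. Rev. B **67**, 104415 (2003); cond-mat/0208500.
5. H. W. Diehl and M. Shpot, Phys. Rev. B **68**, 066401 (2003).
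6. M. A. Shpot, Yu. M. Pis'mak and H. W. Diehl, J. Phys.: Condens. Matter **17**, S1947 (2005).
7. H. W. Diehl and M. Shpot, J. Phys. A **35**, 6249 (2002).
8. J. A. Gracey and R. M. Simms, Phys. Rev. D **96**, 025022 (2017).
9. V. Bindilatti, C. C. Becerra and N. F. Oliveira, Jr., Phys. Rev. B **40**, 9412 (1989).
10. I. Nasser, A. Abdel-Hady and R. Folk, Phys. Rev. B **56**, 154 (1997).
11. M. M. Leite, Phys. Rev. B **68**, 052408 (2003), cond-mat/0304088.
12. C. F. Farias and M. M. Leite, J. Stat. Phys. **148**, 972 (2012).
13. C. Bervillier, Phys. Rev. B **14**, 4964 (1976); J. F. Nicoll and P. C. Albright, Phys. Rev. B **31**, 4576 (1985).
14. R. Schloms and V. Dohm, Phys. Rev. B **42**, 6142 (1990).
15. D. Anselmi and M. Halat, Phys. Rev. D **76**, 125011 (2007).
16. A. A. Vladimirov, Theor. Math. Phys. **43**, 417 (1980).
17. H. Kleinert and V. Schulte-Frohlinde, *Critical Properties of $\phi^4$-Theories* (World Scientific, Singapore, 2001). For the massive two-loop graph see A. I. Davydychev and J. B. Tausk, Nucl. Phys. B **397**, 123 (1993).
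18. R. Abe and S. Hikami, Prog. Theor. Phys. **54**, 1693 (1975); **57**, 442 (1977).
19. O. V. Tarasov, Phys. Rev. D **54**, 6479 (1996).
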